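\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

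\title[The Yamabe constant and the complex Plateau problem]
{A sharp Yamabe criterion for the complex Plateau problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact connected strongly pseudoconvex $CR$ manifold of
real dimension $2n-1\ge 5$, and let $V$ be the normal Stein space that
it bounds. Yau showed that Kohn--Rossi cohomology decides whether $V$
is smooth when $X\subset\C^{n+1}$. In higher codimension this fails.
We show that it holds in every codimension, with the single group
$H^{1,1}_{KR}(X)$, as soon as the $CR$ Yamabe constant of $X$ exceeds
$2^{1/n}(1-1/n)$ times that of the sphere. If $X$ is Calabi--Yau, the
Yamabe inequality alone forces $V$ to be smooth, and the constant is
optimal. The main step is a sharp comparison theorem, which bounds the
normalized volume of every interior singularity from below in terms of
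the Yamabe constant of the boundary. The criterion then follows from
known gap theorems for the normalized volume.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

The complex Plateau problem asks which odd dimensional manifolds in
$\C^N$ bound complex submanifolds. Harvey and Lawson \cite{Ha-La}
settled the question of existence: a compact connected strongly
pseudoconvex $CR$ manifold $X\subset\C^N$ of dimension $2n-1\ge3$
bounds a unique complex variety. Its normalization $V$ is a Stein space
with finitely many singular points, and it depends only on the $CR$
structure of $X$. What remains is the question of regularity, namely to
tell from the intrinsic geometry of $X$ whether $V$ is smooth.

For $n\ge3$ and $N=n+1$, Yau \cite{Ya} proved that $V$ is smooth
exactly when the Kohn--Rossi groups $H^{p,q}_{KR}(X)$ vanish for
$1\le q\le n-2$. This cannot hold in arbitrary codimension. All these
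groups vanish on the Calabi--Yau $CR$ manifold
$S^{2n-1}/\mathbb Z_n$, which bounds a quotient singularity. Du and Yau
\cite{Du-Ya} and Du, Gao and Yau \cite{D-G-Y} introduced a finer
invariant $g^{(\Lambda^n1)}(X)$, which counts holomorphic $n$-forms
modulo products of holomorphic $1$-forms. Its vanishing characterizes
smoothness for Calabi--Yau boundaries. This was shown for $n=3$ in
\cite{D-G-Y} and for all $n\ge3$ by Du \cite{Du} and de Fernex
\cite{dF}. In another direction, McLean \cite{Mc} recovered the minimal
discrepancy of an isolated canonical singularity from the contact
structure of its link.

In this paper we show that the singularities of $V$ are controlled by
the curvature of $X$. The invariant we use is the $CR$ Yamabe constant
$Y(X)$ of Jerison and Lee \cite{Je-Le1}, the infimum of the total
Webster scalar curvature over contact forms of unit volume. It is
defined without reference to $V$ or to any holomorphic object on $X$,
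and it is at most $Y(S^{2n-1})$. In the following statements, $X$ is a
compact connected strongly pseudoconvex $CR$ manifold of dimension
$2n-1\ge5$, of any codimension.

\begin{thmA}
Suppose that
\[
Y(X)>2^{1/n}\Big(1-\frac1n\Big)\,Y(S^{2n-1}).
\]
\begin{enumerate}
\item If $c_1(X)=0$ in $H^2(X,\R)$, in particular if $X$ is
Calabi--Yau, then $V$ is smooth.
\item In general, $V$ is smooth if and only if $H^{1,1}_{KR}(X)=0$.
\end{enumerate}
The constant is optimal in $(1)$ for all $n\ge3$, and in $(2)$ for all
$n\ge4$.
\end{thmA}

In real dimension five, the optimal constant in $(2)$ is smaller.

\begin{thmB}
Suppose that $n=3$ and $Y(X)>2^{-1/3}\,Y(S^5)$. Then $V$ is smooth if
and only if $H^{1,1}_{KR}(X)=0$. The constant is optimal.
\end{thmB}

Some cohomological condition is needed: for $n\ge4$ we give boundaries
of singular spaces whose Yamabe constants tend to $Y(S^{2n-1})$
(Proposition \ref{tower}).

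Both theorems come from the following comparison, which is the main
work of the paper. Here $\hvol(o,V)$ is the normalized volume of C.~Li
\cite{Li}, an algebraic invariant of a log terminal point which equals
$n^n$ exactly when the point is smooth.

\begin{thmC}
Suppose that $Y(X)>0$, and that $c_1(X)=0$ in $H^2(X,\R)$ or
$H^{1,1}_{KR}(X)=0$. Then every point $o\in V$ is log terminal, and
\[
\frac{\hvol(o,V)}{n^n}\ \ge\ \Big(\frac{Y(X)}{Y(S^{2n-1})}\Big)^{n}.
\]
\end{thmC}

Equality holds for the links of the cones over K\"ahler--Einstein Fano
manifolds in Proposition \ref{einstein}. Note that in Theorem C the
manifold $X$ need not be a link or have any symmetry, and $V$ may have
many singular points.

To pass from Theorem C to Theorems A and B we quote algebraic bounds
for the normalized volume of a singular point. For $n=3$ they are due
to Liu and Xu \cite{Liu-Xu} and Liu \cite{Liu2}. For $n\ge4$, the
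explicit constant in Theorem A relies on the recent preprint \cite{OA}.
Without that preprint, Theorem A holds with some constant
$\gamma_n<1$ in place of $2^{1/n}(1-1/n)$, by a theorem of Xu and
Zhuang \cite{Xu-Zh2}. Theorem C uses none of these results.

Theorem C has several antecedents. It is a complex analogue of the
relative volume inequality of Li, Qing and Shi \cite{L-Q-S} for
conformally compact Einstein manifolds. On Sasakian manifolds, the
relation of the total Webster curvature to volume minimization and
K-stability was developed by Martelli, Sparks and Yau \cite{M-S-Y}, by
Boyer, Huang, Legendre and T{\o}nnesen-Friedman \cite{B-H-L-T}, and,
closest to our topic, by Lahdili, Legendre and Scarpa
\cite{L-L-S1,L-L-S2}. Guedj and Trusiani \cite{Gu-Tr} and Darvas and
Zhang \cite{Da-Zh} studied the normalized volume through pluripotential
theory on a neighborhood of the singular point.

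Our proof constructs a test contact form on $X$. We remove from $V$ a
thin ellipsoid lying close to an exceptional divisor over $o$, together
with much smaller balls around the singular points, and we solve a
Monge--Amp\`ere equation on what is left. The total Webster curvature
of the resulting contact form is bounded by an entropy on the inner
boundary. This step is modelled on the convexity of the K-energy
\cite{Be-Be} and on the subharmonicity found by Bedford and Burns
\cite{Be-Bu} along Monge--Amp\`ere foliations. The entropy of the
ellipsoid is governed by a log discrepancy, and its capacity by a
multiplicity. All functions that occur are smooth.

Section 2 contains the facts we need on $CR$ manifolds, and Section 3
those on singularities. In Section 4 we prove the comparison between
the Yamabe constant and the normalized volume. In Section 5 we apply it
to the Plateau problem and give the examples.

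\section{\textbf{Strongly pseudoconvex CR manifolds and their curvature}}

Throughout, $X$ is a smooth compact connected strongly pseudoconvex
$CR$ manifold of dimension $2n-1$, with $n\ge3$. We write
$d^c=\frac i2(\bar\partial-\partial)$, so that
$dd^c=i\partial\bar\partial$.

By the theorems of Boutet de Monvel \cite{Bo}, Harvey--Lawson
\cite{Ha-La} and Ohsawa \cite{Oh}, $X$ is the boundary of a relatively
compact strongly pseudoconvex domain $V$ in a normal Stein space $V'$.
After shrinking $V'$, we may assume that it is a closed subvariety of
some $\C^N$, with coordinates $z$, and that all its singular points lie
in $V$. There are finitely many of them. We fix a smooth strictly
plurisubharmonic defining function $\rho$ for $V$ near $X$.

Let $\widehat T(X)=\C T(X)/T^{0,1}X$ be the holomorphic tangent bundle
of $X$. It is the restriction of $T^{1,0}V'$. The Kohn--Rossi group
$H^{p,q}_{KR}(X)$ is the $q$-th $\bar\partial_b$-cohomology group with
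coefficients in $\wedge^p\widehat T(X)^*$. We put
$c_1(X)=c_1(\widehat T(X))$. One calls $X$ Calabi--Yau if
$\wedge^n\widehat T(X)^*$ has a holomorphic section without zeros; then
$c_1(X)=0$.

\begin{theorem}[\cite{Ya}]\label{yau}
Let $o_1,\dots,o_l$ be the singular points of $V$, with small Stein
neighborhoods $U_j$. For $1\le q\le n-2$,
\[
\dim H^{p,q}_{KR}(X)=\sum_j\dim H^q(U_j\setminus\{o_j\},\Omega^p).
\]
If $o_j$ is a hypersurface singularity, its term in this sum is the
Tjurina number for $p+q\in\{n-1,n\}$, and zero otherwise.
\end{theorem}

Let $\theta$ be a contact form on $X$ with positive Levi form,
$d\theta=ih_{\alpha\bar\beta}\theta^\alpha\wedge\theta^{\bar\beta}$.
Let $R_{\alpha\bar\beta}$ be its Webster Ricci tensor and
$R_\theta=h^{\alpha\bar\beta}R_{\alpha\bar\beta}$ its scalar curvature.

\begin{definition}
The $CR$ Yamabe constant of $X$ and its normalized version are
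\[
Y(X)=\inf_\theta
\frac{\int_XR_\theta\,\theta\wedge d\theta^{n-1}}
{\big(\int_X\theta\wedge d\theta^{n-1}\big)^{(n-1)/n}},
\qquad y(X)=\frac{Y(X)}{2\pi(n-1)}.
\]
\end{definition}

\begin{theorem}[\cite{Je-Le1,Je-Le2}]\label{JL}
We have $Y(X)\le Y(S^{2n-1})$. If the inequality is strict, the infimum
is attained by a smooth contact form of constant scalar curvature. On
the sphere it is attained by $d^c|z|^2$.
\end{theorem}

The form $d^c|z|^2$ has scalar curvature $n(n-1)$ and volume
$(2\pi)^n$. Hence $y(S^{2n-1})=n$, and $y(X)=nY(X)/Y(S^{2n-1})$.

For a smooth strictly plurisubharmonic function $\varphi$, let
$w_\varphi=\varphi^{j\bar k}\varphi_j\varphi_{\bar k}$ be the squared
length of $\partial\varphi$ in the metric $dd^c\varphi$. Equivalently,
\begin{equation}\label{wdef}
w_\varphi\,(dd^c\varphi)^n
=n\,d\varphi\wedge d^c\varphi\wedge(dd^c\varphi)^{n-1}.
\end{equation}
In local coordinates, Fefferman's determinant is
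$J=(w_\varphi-\varphi)\det(\varphi_{j\bar k})$. The form $dd^c\log J$
does not depend on the coordinates.

\begin{theorem}[Li--Luk \cite{Li-Lu}]
Let $\varphi$ be a strictly plurisubharmonic defining function for $X$,
and let $\theta=d^c\varphi|_X$. On the complex tangent spaces of $X$,
\[
iR_{\alpha\bar\beta}\theta^\alpha\wedge\theta^{\bar\beta}
=-dd^c\log J+\frac n{w_\varphi}\,d\theta .
\]
\end{theorem}

Taking the trace and integrating, we obtain for every such $\varphi$
\begin{equation}\label{test}
\begin{split}
2\pi\,y(X)\Big(\int_X\theta\wedge d\theta^{n-1}\Big)^{\frac{n-1}n}
\le{}&-\int_Xdd^c\log J\wedge\theta\wedge d\theta^{n-2}\\
&+n\int_X\frac{\theta\wedge d\theta^{n-1}}{w_\varphi}.
\end{split}
\end{equation}

\section{\textbf{Discrepancies and normalized volume}}

Let $o\in V$, and let $\fm$ be the maximal ideal of $\cO_{V,o}$. The
germ $(V,o)$ is algebraic by Artin's theorem \cite{Ar}, so algebraic
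results apply to it. For an $\fm$-primary ideal $\fa$, let $e(\fa)$ be
the Hilbert--Samuel multiplicity.

By a \emph{log resolution} of $\fa$ we mean the blow-up
$\pi:\widetilde V\to V'$ of an $\fm$-primary ideal $\fb$ such that
$\widetilde V$ is smooth near $\pi^{-1}(o)$, the set
$\pi^{-1}(o)=\bigcup E_i$ is a simple normal crossing divisor, and
$\fa\cO_{\widetilde V}$ is invertible. It exists by Hironaka's theorem.
If $\fb\cO_{\widetilde V}=\cO(-Z)$, then $-Z$ is $\pi$-ample.

\begin{definition}
The point $o$ is \emph{numerically $\Q$-Gorenstein} if there are
rational numbers $A_i$ such that $K_{\widetilde V}-\sum(A_i-1)E_i$ has
degree zero on every curve in $\pi^{-1}(o)$. The $A_i$ are then unique,
and are called the \emph{log discrepancies}. The point is \emph{log
terminal} if $K_V$ is $\Q$-Cartier at $o$ and all $A_i$ are positive.
\end{definition}

Neither notion depends on the resolution.

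\begin{theorem}[{\cite[Corollary 1.4]{B-F-F-U}}]\label{numklt}
A numerically $\Q$-Gorenstein point is log terminal if all $A_i$ are
positive.
\end{theorem}

The cohomological hypotheses of Theorem C are used only through the
next lemma. Its first case is a variant of an argument in \cite{Mc}.

\begin{lemma}\label{numQG}
If $c_1(X)=0$ in $H^2(X,\R)$, or if $H^{1,1}_{KR}(X)=0$, then every
point of $V$ is numerically $\Q$-Gorenstein.
\end{lemma}

\begin{proof}
The conditions on the $A_i$ form a linear system with integer
coefficients, so it is enough to find a complex solution.

Suppose that $c_1(X)=0$. Let $M\to\overline V$ resolve all the singular
points, with exceptional divisor $E$. The class $c_1(K_M)$ lifts to
$H^2(M,X;\R)\cong H_{2n-2}(M,\R)$. A Stein space of dimension $n$ has
no homology in degrees above $n$ \cite{Na}, and $2n-2>n$. So
$H_{2n-2}(M,E;\R)=H_{2n-2}(V,V_{sing};\R)=0$. Hence $c_1(K_M)$ is a
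linear combination of the classes of the components of $E$.

Suppose that $H^{1,1}_{KR}(X)=0$. Let $U$ be a small Stein neighborhood
of a singular point $o$, let $M=\pi^{-1}(U)$, and let $E=\sum E_i$. By
duality, $H^1_E(M,\Omega^1(\log E))$ is dual to the stalk at $o$ of
$R^{n-1}\pi_*\big(\Omega^{n-1}(\log E)(-E)\big)$. This stalk is zero by
Steenbrink's vanishing theorem \cite{St}, again because $2n-2>n$. Hence
$H^1(M,\Omega^1(\log E))$ injects into $H^1(M\setminus E,\Omega^1)$,
which is zero by Theorem \ref{yau}. The residue sequence
\[
0\to\Omega^1_M\to\Omega^1_M(\log E)\to\textstyle\bigoplus_i\cO_{E_i}\to0
\]
now shows that $H^1(M,\Omega^1)$ is spanned by the Chern classes of the
$E_i$. Write $c_1(K_M)$ in terms of them and restrict to curves.
\end{proof}

\begin{definition}\label{voldef}
Let $o$ be log terminal. The log canonical threshold of an
$\fm$-primary ideal is $\lct(\fa)=\min_iA_i/\ord_{E_i}(\fa)$, computed
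on a log resolution of $\fa$. The \emph{normalized volume} is
\[
\hvol(o,V)=\inf_{\fa}\ \lct(\fa)^n\,e(\fa).
\]
\end{definition}

Liu \cite[Theorem 27]{Liu1} proved that this agrees with the original
definition by valuations in \cite{Li}. If a finite linear group $G$
acts freely on $\C^n\setminus\{0\}$, then $\hvol(0,\C^n/G)=n^n/|G|$;
see \cite{Liu-Xu}. Let $v_n$ be the supremum of the normalized volumes
of singular log terminal points of dimension $n$.

\begin{theorem}\label{gap}
\leavevmode
\begin{enumerate}
\item \textup{(\cite{Liu-Xu,Xu-Zh2})} $v_n<n^n$.
\item \textup{(\cite{Liu-Xu} for $n=3$, \cite{OA} for all $n$)}
$v_n=2(n-1)^n$.
\item \textup{(\cite{Liu2})} A log terminal threefold singularity of
normalized volume at least $9$ is a hypersurface singularity or a
quotient singularity.
\end{enumerate}
\end{theorem}

\section{\textbf{Invariants of singularities and the Yamabe constant}}

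The following estimate requires no assumption on $X$ or on the
singularities of $V$.

\begin{theorem}\label{main}
Let $o\in V$, let $\fa\subset\cO_{V,o}$ be $\fm$-primary, and let $E$
be a component of $\pi^{-1}(o)$ on a log resolution of $\fa$. Let $s$
be a nonzero holomorphic section of $K^{\otimes k}$ on $V'_{reg}$,
where $k\ge1$. Put
\[
A=1+\tfrac1k\ord_E(\pi^*s),\qquad b=\ord_E(\fa).
\]
Then
\[
y(X)\le\frac{\max(A,0)}{b}\;e(\fa)^{1/n}.
\]
\end{theorem}

We fix these data until the theorem is proved. The construction has
three small positive parameters $t,r,\ep$, chosen in this order.
Constants $C,c>0$ are independent of all three, and constants
$C_t,c_t>0$ may depend on $t$. The symbol $o(1)$ denotes a quantity
that tends to zero as $\ep\to0$ with $t$ and $r$ fixed.

We first define a volume form $\nu$ on $V'_{reg}$. In local coordinates
$x$, write $s=a\,(dx_1\wedge\dots\wedge dx_n)^{\otimes k}$ and
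$(dd^c|z|^2)^n=e^{q_0}(dd^c|x|^2)^n$. Set
\[
\nu=e^{q}(dd^c|x|^2)^n,\qquad q=\tfrac1k\log\big(e^{kq_0}+|a|^2\big).
\]
This is independent of the coordinates. Since $e^{q_0}$ is a sum of
squared moduli of Jacobian minors, $q$ is smooth and plurisubharmonic.
Thus $\eta=dd^cq$ is a globally defined closed semipositive form, and
\begin{equation}\label{nulow}
\nu\ge(dd^c|z|^2)^n,\qquad\nu\ge|a|^{2/k}(dd^c|x|^2)^n .
\end{equation}

Next we define the sets to be removed. Let $g_0,\dots,g_l$ be
polynomials generating $\fb$, viewed as an ideal sheaf on $V'$ which is
trivial away from $o$. Take a general point $\xi\in E$. After
renumbering the $g_j$, there are coordinates $x=(x_1,x')$ centered at
$\xi$ in which $\pi^{-1}(o)=E=\{x_1=0\}$, the function $g_0$ generates
$\fb\cO_{\widetilde V}$, and
\begin{equation}\label{local}
g_0=(\text{unit})\,x_1^d,\qquad
\pi^*s=(\text{unit})\,x_1^{k(A-1)}
(dx_1\wedge\dots\wedge dx_n)^{\otimes k}.
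\end{equation}
Let $P=V_{sing}\cup\{o\}$. For a fixed small $\delta\le1/4$ and for
$p\in P$, put
\[
\sigma_t=\frac{|x_1/t-1|^2+|x'|^2}{\delta^2},\qquad
\sigma_p=\frac{|z-p|^2}{r^2}\Big|_{V'} .
\]
On $\{\sigma_t\le2\}$ we have $t/2\le|x_1|\le2t$. So for small $t$ the
map $\pi$ identifies this set with a compact subset of $V\setminus P$.
We call the ellipsoid $D_t=\{\sigma_t\le1\}$ and the balls
$B_p=\{\sigma_p\le1\}$ the \emph{holes}, and we write $\sigma$ for the
function defining any one of them. For small $r$, the sets
$\{\sigma\le2\}$ are pairwise disjoint subsets of $V$, and
\begin{equation}\label{shell}
\sigma/2\le w_\sigma\le\sigma\qquad\text{on }\{1\le\sigma\le2\}.
\end{equation}
Indeed, $w_{\sigma_t}=\sigma_t$. The ratio $w_{\sigma_p}/\sigma_p$ is
the squared cosine of the angle between $z-p$ and $T_zV$, and this
angle tends to zero as $z\to p$ by a theorem of Whitney \cite{Wh}. In
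particular the holes have smooth boundaries. Let
\[
H=D_t\cup\bigcup_{p\in P}B_p,\qquad
W=\overline V\setminus\operatorname{int}H .
\]
Then $W$ is a compact complex manifold with boundary. We orient $X$ and
$\partial H$ as the boundaries of $V$ and $H$, so that
$\partial W=X-\partial H$.

\begin{lemma}\label{convex}
If $\delta$, $t$ and then $r$ are small, $H$ is polynomially convex in
$\C^N$ and $W$ is connected.
\end{lemma}

\begin{proof}
The map $F=(z,g_1/g_0,\dots,g_l/g_0)$ embeds the chart of the blow-up
containing $\xi$ as a closed subvariety of $\C^{N+l}$. Let $\Lambda$ be
the intersection of this subvariety with a small closed ball about
$F(\xi)$. It is polynomially convex and lies in the domain of the
coordinates $x$. For small $\delta$ and $t$ it contains $F(D_t)$. Since
$D_t$ is convex in these coordinates, every other point of $\Lambda$ is
separated from $F(D_t)$ by the exponential of a linear function of $x$.
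By the Oka--Weil theorem, $F(D_t)$ is polynomially convex.

Let $\gamma=g_0(t,0)$. By \eqref{local}, $|g_0/\gamma-1|\le1/2$ on
$D_t$ when $\delta$ and $t$ are small. The same inequality holds on the
polynomial hull $\widehat D_t\subset V'$, so $1/g_0$ is a uniform limit
of polynomials there. Hence $|Q(F(z))|\le\max_{D_t}|Q\circ F|$ for
every $z\in\widehat D_t$ and every polynomial $Q$ on $\C^{N+l}$. This
gives $F(z)\in F(D_t)$, so $\widehat D_t=D_t$.

The set $D_t\cup P$ is then polynomially convex. It has a polynomially
convex compact neighborhood which is a disjoint union of neighborhoods
of $D_t$ and of the points of $P$. By the Oka--Weil theorem, a union of
polynomially convex subsets of distinct pieces is polynomially convex.
For small $r$ this applies to $H$.

By the maximum principle, a component of $V\setminus H$ that does not
reach $X$ would lie in the hull of $H$. So there is none, and $W$ is
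connected because $X$ is.
\end{proof}

\begin{lemma}\label{dirichlet}
For small $\ep$ there is a strictly plurisubharmonic
$\varphi\in C^\infty(W)$ with
\[
(dd^c\varphi)^n=\ep\nu,\qquad\varphi|_X=0,\qquad
\varphi|_{\partial H}=-1 .
\]
It satisfies $-1\le\varphi<0$ on $W\setminus X$. Define $\lambda$ on
$\partial W$ by $d\varphi=\lambda\,d\rho$ along $X$ and
$d\varphi=\lambda\,d\sigma$ along $\partial H$. Then $\lambda>0$. On
$X$ we have $\lambda\ge c_t$, and $\lambda$ is bounded above
independently of $\ep$.
\end{lemma}

\begin{proof}
By Lemma \ref{convex} and \cite[Theorem 1.3.8]{Sto}, there is a smooth
plurisubharmonic function $\psi_0\ge0$ on $\C^N$ which has zero set $H$
and is strictly plurisubharmonic outside $H$. For each hole, take a
cutoff $\chi\ge0$ equal to $1$ near the hole and supported in
$\{\sigma<2\}$, and add a small positive multiple of $\chi(\sigma-1)$
to $\psi_0|_W$. After scaling, we get a strictly plurisubharmonic
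$\psi_1:W\to[0,1/2]$ with $\psi_1=0$ and $d\psi_1\ne0$ on $\partial H$.

On a thin collar $\{-\rho_0\le\rho\le0\}$ of $X$, let $\psi$ be a
regularized maximum of $\psi_1-1$ and $2\rho/\rho_0$. Elsewhere let
$\psi=\psi_1-1$. Then $\psi\ge-1$ is smooth and strictly
plurisubharmonic on $W$ and has the required boundary values. For small
$\ep$ we have $(dd^c\psi)^n>\ep\nu$.

Guan and Li \cite[Theorem 1.1]{Gu-Li} proved that on a compact
Hermitian manifold with smooth boundary, not necessarily pseudoconvex,
the Dirichlet problem for the Monge--Amp\`ere equation with smooth
positive right side has a strictly plurisubharmonic solution, smooth up
to the boundary, whenever it has such a subsolution. This gives
$\varphi$. By the maximum principle, $\psi\le\varphi$ on $W$ and
$\varphi<0$ on $W\setminus X$. The inequality $\psi\le\varphi$ gives
$\lambda>0$ on $\partial H$ and the upper bound for $\lambda$ on $X$.

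For the lower bound, fix one admissible radius $r_1$, depending on $t$,
and let $W_1$ be the corresponding domain. We only use $r\le r_1$, so
$W_1\subset W$. Let $\phi$ be the function on $W_1$ which is harmonic
for the metric $dd^c|z|^2$, equals $-1$ on $\partial D_t$, and vanishes
on the rest of $\partial W_1$. Then $\varphi\le\phi$ on $W_1$. Since
$W_1$ is connected, the Hopf lemma applied to $\phi$ gives
$\lambda\ge c_t$ on $X$.
\end{proof}

From now on we write
\[
\omega=dd^c\varphi,\quad w=w_\varphi,\quad u=w-\varphi,\quad
h=\log(\ep u),\quad\mu=d^c\varphi\wedge\omega^{n-1}.
\]
By Lemma \ref{dirichlet}, $u>0$ on $W$, so $h$ is smooth even at
critical points of $\varphi$. The equation gives $\log J=h+q$ locally.
Hence
\begin{equation}\label{ricci}
dd^c\log J=dd^ch+\eta,\qquad\Ric(\omega)=-\eta .
\end{equation}
Along the boundary of a hole, $\omega\equiv\lambda\,dd^c\sigma$ modulo
$d\sigma$ and $d^c\sigma$. By \eqref{wdef}, we have there
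\begin{equation}\label{bdry}
\mu=\lambda^n\,d^c\sigma\wedge(dd^c\sigma)^{n-1},\qquad
\ep w=\lambda^{n+1}w_\sigma\,\frac{(dd^c\sigma)^n}{\nu}.
\end{equation}
The same formulas hold on $X$ with $\rho$ in place of $\sigma$. So
$\mu$ is a positive measure on $X$ and on $\partial H$. By Stokes'
theorem,
\begin{equation}\label{massid}
m:=\mu(X)=\mu(\partial H)+\ep\,\nu(W).
\end{equation}
By Lemma \ref{dirichlet}, $m\ge c_t$, and $m$ stays bounded as
$\ep\to0$.

\begin{lemma}\label{bochner}
$(dd^ch+\eta)\wedge\omega^{n-1}\ge0$ on $W$.
\end{lemma}

\begin{proof}
Let $\Delta=\tr_\omega dd^c$. We compute at the center of normal
coordinates for $\omega$. There $\varphi_{j\bar k}=\delta_{jk}$ and
$\varphi_{ij\bar k}=0$, so
\[
w_i=\varphi_i+\sum_j\varphi_{ij}\varphi_{\bar j},\qquad
\Delta w=n+\sum_{i,j}|\varphi_{ij}|^2
+\sum_{j,k}\Ric_{j\bar k}\varphi_{\bar j}\varphi_k .
\]
Put $\Phi=\sum|\varphi_{ij}|^2$. Since $\Delta\varphi=n$,
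$\Ric=-\eta$ and $\eta\ge0$, we get
\[
|\partial u|^2\le w\Phi,\qquad\Delta u\ge\Phi-w\tr_\omega\eta .
\]
Also $w\le u$, because $\varphi\le0$. Therefore
\[
\Delta h+\tr_\omega\eta
=\frac{\Delta u}u-\frac{|\partial u|^2}{u^2}+\tr_\omega\eta
\ge\Big(1-\frac wu\Big)\Big(\frac\Phi u+\tr_\omega\eta\Big)\ge0.
\qedhere
\]
\end{proof}

The next proposition moves the problem from $X$ to the holes.

\begin{proposition}\label{entropy}
We have
\[
2\pi\,y(X)\,m^{\frac{n-1}n}
\le\int_{\partial H}h\,\mu+Cm+2m\log^+\frac1m+o(1).
\]
\end{proposition}

\begin{proof}
Let $\theta=d^c\varphi|_X$. Apply Stokes' theorem to
$\big((\varphi+1)d^ch-h\,d^c\varphi\big)\wedge\omega^{n-1}$, and
integrate by parts once on $X$. This gives
\begin{align*}
\int_W(\varphi+1)\,dd^ch\wedge\omega^{n-1}
={}&\int_Wh\,\omega^n+\int_Xdd^ch\wedge\theta\wedge d\theta^{n-2}\\
&-\int_Xh\,\mu+\int_{\partial H}h\,\mu .
\end{align*}
Since $\varphi+1\le1$, and since
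$\eta\wedge d^c\varphi\wedge\omega^{n-2}\ge0$ on $\partial H$, we also
have
\[
\int_W(\varphi+1)\,\eta\wedge\omega^{n-1}
\le\int_W\eta\wedge\omega^{n-1}
\le\int_X\eta\wedge\theta\wedge d\theta^{n-2}.
\]
The sum of the two left sides is nonnegative by Lemma \ref{bochner},
because $\varphi+1\ge0$. Combining this with \eqref{ricci} and
\eqref{test}, we find
\begin{equation}\label{four}
2\pi\,y(X)\,m^{\frac{n-1}n}
\le\int_{\partial H}h\,\mu-\int_Xh\,\mu
+n\int_X\frac\mu w+\int_Wh\,\omega^n .
\end{equation}
It remains to estimate the last three terms.

Let $\mu_0=d^c\rho\wedge(dd^c\rho)^{n-1}$. On $X$ we have
$\mu=\lambda^n\mu_0$ and $e^h=\ep w\ge c\lambda^{n+1}$, by
\eqref{bdry}. Jensen's inequality gives
\begin{align*}
-\int_Xh\,\mu
&\le Cm-\frac{n+1}n\int_X\lambda^n\log(\lambda^n)\,\mu_0\\
&\le Cm-\frac{n+1}n\,m\log\frac m{\mu_0(X)}
\le Cm+2m\log^+\frac1m .
\end{align*}
Next, $\int_X\mu/w\le C\ep\int_X\lambda^{-1}\mu_0=o(1)$, since
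$\lambda\ge c_t$. Finally, by \eqref{wdef} and Stokes' theorem,
\[
\int_Ww\,\omega^n=nm-n\int_W(\varphi+1)\,\omega^n\le nm .
\]
As $h\le\ep u\le\ep(w+1)$, we get
$\int_Wh\,\omega^n\le\ep\big(nm+\ep\nu(W)\big)=o(1)$.
\end{proof}

We now bound $h$ and $\mu$ on $\partial H$. Put $\ell=\log t^{-2}$.

\begin{lemma}\label{barrier}
For small $\ep$, we have $h\le A\ell+C$ on $\partial D_t$, and
$h\le2n|\log r|+C$ on each $\partial B_p$.
\end{lemma}

\begin{proof}
On the shell $\{1\le\sigma\le2\}$ around a hole, consider
$\beta=\frac43(1-\sigma^{-2})$. On the boundary of the shell,
$\varphi+1\le\beta$. Moreover
\[
dd^c\beta=\tfrac83\sigma^{-4}
\big(\sigma\,dd^c\sigma-3\,d\sigma\wedge d^c\sigma\big)
\]
has a negative eigenvalue at each point, since $3w_\sigma>\sigma$ by
\eqref{shell}. So $\varphi-\beta$ has no interior maximum, and
$\varphi+1\le\beta$ on the shell. Hence $\lambda\le8/3$ on
$\partial H$. By \eqref{bdry} and \eqref{shell},
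\[
e^h=\ep w+\ep\le3^{n+1}\frac{(dd^c\sigma)^n}\nu+\ep
\qquad\text{on }\partial H .
\]
On $\partial B_p$ we have $(dd^c\sigma_p)^n\le r^{-2n}\nu$ by
\eqref{nulow}. On $\partial D_t$ we have
$(dd^c\sigma_t)^n=\delta^{-2n}t^{-2}(dd^c|x|^2)^n$, while
$\nu\ge c\,t^{2(A-1)}(dd^c|x|^2)^n$ by \eqref{nulow} and \eqref{local}.
So $(dd^c\sigma_t)^n\le Ct^{-2A}\nu$ there.
\end{proof}

\begin{lemma}\label{mass}
We have
\[
\mu(\partial D_t)\le\frac{(2\pi)^ne(\fa)}{(b\ell-C)^n},\qquad
\mu(\partial B_p)\le\frac{C_t}{|\log r|^n}.
\]
\end{lemma}

\begin{proof}
Let $p\in P$, and let $f=(f_1,\dots,f_n)$ be a system of parameters of
$\cO_{V,p}$ generating an ideal of multiplicity $e$. There are
arbitrarily small neighborhoods $U$ of $p$ such that $f$ is a finite
proper map of degree $e$ from $U$ onto a ball of some radius $2r_0$,
with $f^{-1}(0)=\{p\}$ and $\overline U\cap P=\{p\}$. We claim that for
$\tau>0$,
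\begin{equation}\label{cap}
H\cap U\subset\{|f|^2\le r_0^2\exp(-\tau)\}
\quad\Longrightarrow\quad
\mu(\partial H\cap U)\le\frac{(2\pi)^ne}{\tau^n}.
\end{equation}

Let $\alpha>1/\tau$, and put $v=\alpha\log(|f|^2/r_0^2)+\kappa$ with
$0<\kappa<\alpha\tau-1$. Then $v<\varphi$ on $\partial H\cap U$, and
$v>\varphi$ where $|f|\ge r_0$. By Sard's theorem we can choose
$\kappa$ so that $0$ is a regular value of $v-\varphi$ on
$U\setminus H$. The region $\{v<\varphi\}\subset U\setminus H$ is then
bounded by $\partial H\cap U$ and by a smooth compact hypersurface
$\Sigma=\{v=\varphi\}$. Stokes' theorem gives
\[
\mu(\partial H\cap U)\le\int_\Sigma d^c\varphi\wedge\omega^{n-1}.
\]
Integration by parts on $\Sigma$ gives
\begin{multline*}
\int_\Sigma d^cv\wedge(dd^cv)^{n-1}
-\int_\Sigma d^c\varphi\wedge\omega^{n-1}\\
=\sum_{j=0}^{n-1}\int_\Sigma
d^c(v-\varphi)\wedge(dd^cv)^j\wedge\omega^{n-1-j}\ge0,
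\end{multline*}
since $v-\varphi$ is a defining function for $\Sigma$ and $v$ is
plurisubharmonic. The form $d^cv\wedge(dd^cv)^{n-1}$ is the pullback by
$f$ of a closed form on $\C^n\setminus\{0\}$ whose integral over
spheres about $0$ is $(2\pi\alpha)^n$. As $\Sigma$ bounds a
neighborhood of $p$, its integral over $\Sigma$ is $(2\pi\alpha)^ne$.
Letting $\alpha\to1/\tau$ proves \eqref{cap}.

For the first estimate, take $p=o$ and let $f_1,\dots,f_n\in\fa$
generate a reduction of $\fa$, so that $e=e(\fa)$. Fix $U$
independently of $t$ and $r$. Since $\ord_Ef_j\ge b$, we have
$|f|^2\le Ct^{2b}$ on $D_t$, and also on $B_o$ when $r$ is small. So
\eqref{cap} applies with $\tau=b\ell-C$.

For the second estimate, take any system of parameters at $p$, and take
$U$ disjoint from $D_t$. Since $|f|\le Cr$ on $B_p$, \eqref{cap}
applies with $\tau=2|\log r|-C_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
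Let $A^+=\max(A,0)$. By Lemmas \ref{barrier} and \ref{mass}, and since
$\mu(\partial D_t)\le m$,
\[
\int_{\partial H}h\,\mu\le(A^+\ell+C)\,m+C_t|\log r|^{1-n}.
\]
By \eqref{massid} and Lemma \ref{mass},
\[
c_t\le m\le\frac{(2\pi)^ne(\fa)}{(b\ell-C)^n}+C_t|\log r|^{-n}+o(1).
\]
Keep $t$ fixed. Let $\ep\to0$ and then $r\to0$, along subsequences for
which $m$ converges. The limit $m_t$ satisfies
\begin{equation}\label{mt}
0<m_t^{1/n}\le\frac{2\pi\,e(\fa)^{1/n}}{b\ell-C}.
\end{equation}
Pass to the limit in Proposition \ref{entropy} and divide by
$m_t^{(n-1)/n}$. We obtain
\[
2\pi\,y(X)\le A^+\ell\,m_t^{1/n}
+m_t^{1/n}\Big(C+2\log^+\frac1{m_t}\Big).
\]
Now let $t\to0$, so that $\ell\to\infty$. By \eqref{mt}, $m_t\to0$, so
the second term tends to zero. The first term has upper limit at most
$2\pi A^+e(\fa)^{1/n}/b$.
\end{proof}

\begin{theorem}\label{compare}
Suppose that $Y(X)>0$, and let $o\in V$ be numerically $\Q$-Gorenstein.
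Then $o$ is log terminal and $\hvol(o,V)\ge y(X)^n$.
\end{theorem}

\begin{proof}
Let $\fa$ be $\fm$-primary, and let $E_i$ be an exceptional divisor on
a log resolution of $\fa$. For rational $\kappa>0$, the divisor
$K_{\widetilde V}-\sum_j(A_j-1)E_j-\kappa Z$ is numerically equivalent
to $-\kappa Z$ over $o$, so it is $\pi$-ample near $o$. Some multiple
of it is therefore generated by sections near $\pi^{-1}(o)$. This gives
$k\ge1$ and a $k$-canonical form on a punctured neighborhood of $o$
whose order along $E_i$ is $k(A_i-1+\kappa\ord_{E_i}Z)$.

The direct image of $K^{\otimes k}$ from $V'_{reg}$ to $V'$ is
coherent, so it is generated by global sections. Hence some global
section $s$ has at most this order along $E_i$. Apply Theorem
\ref{main} to $s$ and let $\kappa\to0$. We get
\[
0<y(X)\le\frac{\max(A_i,0)}{\ord_{E_i}(\fa)}\,e(\fa)^{1/n}
\qquad\text{for all }i .
\]
So all $A_i$ are positive, and $o$ is log terminal by Theorem
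\ref{numklt}. Taking the minimum over $i$ gives
$y(X)^n\le\lct(\fa)^ne(\fa)$. Now take the infimum over $\fa$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Combine Lemma \ref{numQG} and Theorem \ref{compare}, and recall that
$y(X)=nY(X)/Y(S^{2n-1})$.
\end{proof}

\section{\textbf{The complex Plateau problem}}

We first prove the criteria, and then show that their constants cannot
be improved.

\begin{theorem}\label{plateau}
Let $\gamma_n=v_n^{1/n}/n$, and suppose that
$Y(X)>\gamma_nY(S^{2n-1})$. The following are equivalent:
\begin{enumerate}
\item $V$ is smooth;
\item $H^{p,q}_{KR}(X)=0$ for all $p$ and $1\le q\le n-2$;
\item $H^{1,1}_{KR}(X)=0$.
\end{enumerate}
They all hold if $c_1(X)=0$ in $H^2(X,\R)$.
\end{theorem}

\begin{proof}
Theorem \ref{yau} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is
clear. If $(3)$ holds or $c_1(X)=0$, then by Theorem C every point of
$V$ is log terminal with normalized volume greater than $v_n$. Such a
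point is smooth.
\end{proof}

By Theorem \ref{gap}(1), $\gamma_n<1$. By Theorem \ref{gap}(2),
$\gamma_n=2^{1/n}(1-1/n)$.

\begin{theorem}\label{five}
Let $n=3$, and suppose that $H^{1,1}_{KR}(X)=0$. If
$Y(X)\ge3^{-1/3}Y(S^5)$, then every singular point of $V$ is a quotient
of $\C^3$ by a group of order $2$ or $3$. If $Y(X)>2^{-1/3}Y(S^5)$,
then $V$ is smooth.
\end{theorem}

\begin{proof}
Let $o$ be a singular point. By Theorem C, it is log terminal with
$\hvol(o,V)\ge9$. It is not a hypersurface singularity, since by
Theorem \ref{yau} its Tjurina number would then contribute to
$H^{1,1}_{KR}(X)$. By Theorem \ref{gap}(3), it is a quotient $\C^3/G$,
and we may take $G$ to act freely away from the origin. Thus
$27/|G|\ge9$. Under the second hypothesis we would get $27/|G|>27/2$,
which is impossible.
\end{proof}

Below these thresholds, the Yamabe constant still limits the
singularities that can occur.

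\begin{corollary}
Under the hypotheses of Theorem C, the local fundamental group at each
point of $V$ has order at most $(Y(S^{2n-1})/Y(X))^n$. The multiplicity
and the embedding dimension at each point are bounded in terms of $n$
and a positive lower bound for $Y(X)$.
\end{corollary}

\begin{proof}
Xu and Zhuang proved that the local fundamental group of a log terminal
point has order at most $n^n/\hvol$ \cite{Xu-Zh1}, and that a positive
lower bound for $\hvol$ bounds the multiplicity and the embedding
dimension \cite{Xu-Zh2}. Apply Theorem C.
\end{proof}

For the examples, let $F$ be a K\"ahler--Einstein Fano manifold of
dimension $n-1$, and let $L$ be an ample line bundle with
$-K_F\sim_\Q\kappa L$. Give $L$ a metric whose curvature form is
K\"ahler--Einstein. The unit circle bundle $X_L\subset L^{-1}$ bounds a
neighborhood $V$ of the vertex $o$ in the cone over $(F,L)$.

\begin{proposition}\label{einstein}
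If $\kappa^nL^{n-1}<n^n$, then
$y(X_L)^n=\hvol(o,V)=\kappa^nL^{n-1}$.
\end{proposition}

\begin{proof}
The connection form $\theta$ has zero torsion, Ricci tensor
$\kappa h_{\alpha\bar\beta}$ and volume $(2\pi)^nL^{n-1}$. Its Yamabe
quotient is $2\pi(n-1)\kappa(L^{n-1})^{1/n}$, which is less than
$Y(S^{2n-1})$. So $X_L$ is not the standard sphere, and by Theorem
\ref{JL} it carries a minimizer of constant scalar curvature. Wang
\cite{Wa} proved that on a closed torsion-free Einstein pseudohermitian
manifold other than the sphere, every contact form of constant scalar
curvature is a constant multiple of the given one. Hence $\theta$ is a
minimizer, and $y(X_L)^n=\kappa^nL^{n-1}$.

For large divisible $k$, the ideal $\bigoplus_{j\ge k}H^0(F,jL)$ has
log canonical threshold $\kappa/k$ and multiplicity $k^nL^{n-1}$. So
$\hvol(o,V)\le\kappa^nL^{n-1}$. Theorem \ref{compare} gives the reverse
inequality.
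\end{proof}

\begin{proof}[Proof of Theorems A and B]
The criteria follow from Theorems \ref{plateau}, \ref{five},
\ref{gap}(2) and \ref{yau}. It remains to prove optimality.

Take for $F$ the quadric in $\mathbb P^n$, with $L=\cO(1)$. Then
$\kappa=n-1$, $L^{n-1}=2$, and $X_L$ is the link of the ordinary double
point. By Proposition \ref{einstein},
$Y(X_L)=2^{1/n}(1-1/n)Y(S^{2n-1})$. This link is Calabi--Yau, and by
Theorem \ref{yau} it has $H^{1,1}_{KR}=0$ when $n\ge4$. So the constant
in Theorem A is optimal.

Take $F=\mathbb P^2$ and $L=\cO(2)$. Then $X_L=S^5/\{\pm1\}$ bounds a
singular space, and $Y(X_L)=2^{-1/3}Y(S^5)$. The group
$H^{1,1}_{KR}(X_L)$ is the invariant part of $H^{1,1}_{KR}(S^5)=0$. So
the constant in Theorem B is optimal.
\end{proof}

Finally we show that the hypothesis on $c_1(X)$ in Theorem A(1) cannot
simply be dropped.

\begin{proposition}\label{tower}
For each $n\ge4$ there are compact connected strongly pseudoconvex $CR$
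manifolds $X_j$ of dimension $2n-1$ which bound singular normal Stein
spaces and satisfy $Y(X_j)\to Y(S^{2n-1})$.
\end{proposition}

\begin{proof}
Write $z=(z_1,z')\in\C\times\C^{n-1}$. The group $SU(1,1)\times U(n-1)$
acts on the unit ball $\mathbb B^n$, preserves
$\psi=|z'|^2/(1-|z_1|^2)$, and is transitive on
$\widetilde X=S^{2n-1}\setminus\{z'=0\}$. The invariant contact form
$\theta=d^c\log\psi$ makes $\widetilde X$ a circle bundle over the
product of $\mathbb P^{n-2}$ and the hyperbolic disc. Its scalar
curvature is $R=(n-1)(n-2)-2>0$.

Let $\Gamma_j$ be a decreasing sequence of normal subgroups of finite
index, with trivial intersection, in a torsion-free cocompact lattice
of $SU(1,1)$. Then $X_j=\widetilde X/\Gamma_j$ bounds
$\mathbb B^n/\Gamma_j$. The function $\psi$ is strictly
plurisubharmonic outside the compact curve $\{z'=0\}/\Gamma_j$, so the
normal Stein space bounded by $X_j$ is obtained by contracting this
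curve. The resulting point is singular, because the exceptional set of
a modification of a manifold has codimension one.

Suppose that $Y_j=Y(X_j)$ tends to $Y_\infty<Y(S^{2n-1})$ along a
subsequence. Let $\mathcal L$ be the conformal sublaplacian of
$\theta$, and let $p=2n/(n-1)$. Theorem \ref{JL} gives $u_j>0$ with
\[
\mathcal Lu_j=Y_ju_j^{p-1},\qquad\int_{X_j}u_j^p=1 .
\]
It follows that $R\int u_j^2\le Y_j$ and $R\le Y_j\max u_j^{p-2}$. Lift
$u_j$ to $\widetilde X$, and translate it so that its maximum is
attained at a fixed point. Each compact subset of $\widetilde X$ embeds
in $X_j$ for large $j$.

Since $\widetilde X$ is open in the sphere, every compactly supported
smooth $v$ satisfies
\begin{equation}\label{sobolev}
Y(S^{2n-1})\,\|v\|_p^2\le\int v\,\mathcal Lv .
\end{equation}
Take $v=\chi u_j^{1+\delta}$, with $\chi$ a cutoff and $\delta>0$
small. Multiply the equation by $\chi^2u_j^{1+2\delta}$ and use
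H\"older's inequality. This bounds the right side of \eqref{sobolev} by
$(1+O(\delta))Y_j\|v\|_p^2$ plus a constant independent of $j$. As
$Y_\infty<Y(S^{2n-1})$, the $u_j$ are locally bounded in
$L^{p(1+\delta)}$. By the subelliptic estimates of \cite{Je-Le1}, a
subsequence converges smoothly on compact sets. The limit $u\ge0$ is
not identically zero, lies in $L^2$, and satisfies $\|u\|_p\le1$ and
$\mathcal Lu=Y_\infty u^{p-1}$.

An invariant metric on $\widetilde X$ is complete, so there are cutoffs
$\chi$ increasing to $1$ whose gradients tend uniformly to zero.
Applying \eqref{sobolev} to $\chi u$ gives in the limit
\[
Y(S^{2n-1})\|u\|_p^2\le Y_\infty\|u\|_p^p\le Y_\infty\|u\|_p^2,
\]
a contradiction.
\end{proof}

\begin{remark}
We have not classified the cases of equality in Theorem C. We also do
not know whether, for every isolated log terminal singularity,
$\hvol(o,V)$ is the supremum of $y(X)^n$ over the boundaries $X$ of its
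strongly pseudoconvex neighborhoods. Theorem \ref{compare} gives one
inequality, and Proposition \ref{einstein} gives equality for the cones
considered there.
\end{remark}

\end{document}
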